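# Twisting the antipode: closed formulas for all fibrewise linear Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac and Škoda found an explicit bialgebroid twist quantizing the dual of a Lie algebra, and conjectured that it also produces the antipode. We extend their twist to the dual of an arbitrary Lie algebroid and compute the twisted antipode in closed form. For Lie algebras this proves their conjecture. We determine when an involutive antipode exists. For abstract Hopf algebroids, projective over the base, we give an exact criterion for the twisting formula to apply, and we show that a twist can have no antipode at all.

## 1. Known results and what is new

The main theorem of Meljanac and Škoda [MS] concerns a finite-dimensional Lie algebra $\mathfrak g$. It says that
$$\mathcal F_l=\exp(-\partial^a\otimes x_a)\exp(\partial^a\otimes\hat x_a)$$
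twists the completed Weyl algebra, as a *bialgebroid*, into the Heisenberg double of $U(\mathfrak g)$. They conjecture that the antipode of the double is $V_F^{-1}S_0(\cdot)V_F$, where $V_F=S_0(F^1)F^2$, and they check this to third order. They also leave open whether $V_F$ is invertible for a general twist, and whether antipodes can always be twisted.

The closest other results I know are these.

- Han and Majid [HM, Theorem 6.9] show that twisting preserves Hopf algebroids in the weaker sense of a bijective Galois map. Such algebroids need not have an antipode [KR].
- For any star product, Karabegov [K] studies operators equal to $V_F$ and $V_F^{-1}S_0(\cdot)V_F$. He shows that the latter sends right multiplications to left multiplications, and that its square is given by the modular automorphism. He gives no closed formula for $V_F$.
- *If* $V_F$ is invertible, conjugation gives an antipode. I recall this from a preprint of Škoda [Š]. It is proved below as Proposition 1, with no claim of novelty.
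- Duals of Lie algebroids were quantized in [NWX], and by a Fedosov recursion in [NW]. The latter also obtains a trace in the unimodular case.

To my knowledge, the following results are new.

1. An explicit exponential twist for **every Lie algebroid** (Theorem A(a)). The twist of [MS] is the case where the base is a point.
2. A **closed formula for $V_F$**, and hence for the antipode (Theorem A(b)). This proves the conjecture of [MS] (Corollary 5).
3. A cohomological criterion for an involutive antipode (Theorem A(d)).
4. An exact criterion for invertibility of $V_F$, and a negative answer to both general questions of [MS] (Theorem B).

## 2. Definitions and statements

### Twists and antipodes

Let $(H,s,t,\Delta,\epsilon)$ be a left bialgebroid over $A$. In $H\otimes_AH$ we have $t(a)h\otimes k=h\otimes s(a)k$. This space is a left $H$-module through $\Delta$ and a right $H\otimes H$-module. The algebra $H$ acts on $A$ by $h\triangleright a=\epsilon(hs(a))$. Sums are suppressed throughout.

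As in [BS, MS], an *antipode* is an anti-automorphism $S$ with $St=s$ and
$$\Delta(Sh_{(1)})(h_{(2)}\otimes1)=1\otimes Sh,\qquad \Delta(S^{-1}h_{(2)})(1\otimes h_{(1)})=S^{-1}h\otimes1.\tag{1}$$

Let $F=F^1\otimes F^2\in H\otimes_AH$ be counital and satisfy
$$\Delta(F^1)F\otimes F^2=F^1\otimes\Delta(F^2)F.\tag{2}$$
Put
$$a\star b=(F^1\triangleright a)(F^2\triangleright b),\quad s_F(a)=s(F^1\triangleright a)F^2,\quad t_F(a)=t(F^2\triangleright a)F^1.$$
Xu [X] proves that $F(t_F(a)\otimes1)=F(1\otimes s_F(a))$. So left multiplication by $F$ defines $F^\sharp:H\otimes_{A_\star}H\to H\otimes_AH$. We call $F$ a *twist* if $F^\sharp$ is bijective. By [X], the rule $F^\sharp\Delta_F(h)=\Delta(h)F$ then defines a bialgebroid $H_F$ over $A_\star$.

Given an antipode $S$, put $V_F=S(F^1)F^2$. When $V_F$ is invertible, put
$$S_F(h)=V_F^{-1}S(h)V_F.$$

### Lie algebroids

Fibrewise linear Poisson structures on a vector bundle $E^*\to M$ correspond to Lie algebroid structures on $E$. Fix one, of rank $n$ and with anchor $\rho$. Choose a torsion-free $E$-connection $\nabla$ on $E$; one always exists. Its curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

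In a local frame $e_a$ write
$$\rho_a=\rho(e_a),\qquad \nabla_{e_a}e_b=\Gamma^c_{ab}e_c,\qquad [e_a,e_b]=c^c_{ab}e_c,\qquad c^c_{ab}=\Gamma^c_{ab}-\Gamma^c_{ba}.$$
Let $x_a$ be the corresponding linear functions on $E^*$, and $\partial^a=\partial/\partial x_a$. Put $\mathcal O=C^\infty(M)$, and let $\mathcal P=\Gamma(\operatorname{Sym}E)$ be the algebra of fibrewise polynomials. Define
$$\nabla_a=\rho_a+\Gamma^c_{ab}x_c\partial^b,\qquad B=\partial^a\nabla_a,\qquad N=x_a\partial^a.$$
Thus $B$ is the covariant divergence of symmetric tensors and $N$ is the degree operator.

Let $U_\hbar$ be the enveloping algebra of $\Gamma(E)[\hbar]$, with bracket and anchor multiplied by $\hbar$. The Poincaré–Birkhoff–Witt map $Q:\mathcal P[\hbar]\to U_\hbar$ is the left $\mathcal O[\hbar]$-linear bijection determined by
$$Q(1)=1,\qquad Q(X^{m+1})=X\,Q(X^m)-\hbar\,Q(\nabla_XX^m)\quad(X\in\Gamma(E)).\tag{3}$$
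See [NWX, LSX]; bijectivity is Rinehart's PBW theorem. Set $f\star g=Q^{-1}(Qf\cdot Qg)$ and $\hat x_a(g)=x_a\star g$.

Let $p^a$ be the fibre coordinates on $E$. Put $p=p^ae_a$ and
$$\delta_a=\partial/\partial p^a,\qquad \mathcal E=p^a\delta_a,\qquad z=p^a\rho_a-\Gamma^c_{ab}p^ap^b\delta_c.$$
Here $z$ is the geodesic spray. On $E$-valued formal series in $p$ define
$$\nabla_zX=(zX^c+p^a\Gamma^c_{ab}X^b)e_c,\qquad \Lambda=\mathcal E-\nabla_z,\qquad \mathcal RX=R(X,p)p.$$
Extend $\nabla_z$ and $\Lambda$ to $\operatorname{End}E$-valued series by the Leibniz rule. Let $J$ solve the Jacobi equation
$$\Lambda(\Lambda+1)J+\mathcal RJ=0,\qquad J(0)=1.\tag{4}$$
In degree $m$ this reads
$$m(m+1)J_m=2m\nabla_zJ_{m-1}-(\nabla_z^2+\mathcal R)J_{m-2}.$$
So $J$ exists, is unique, and begins $1-\frac16\mathcal R-\frac1{12}\nabla_z\mathcal R+\cdots$. Put
$$j=\det J,\qquad K=(\Lambda+1)J,\qquad \psi=KJ^{-1}.$$
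For a series $\chi(p)$, the operator $\chi(\hbar\partial)$ is obtained by substituting $\hbar\partial^a$ for $p^a$.

Let $\mathcal D$ be the bialgebroid of differential operators on $E^*$, with $\Delta(D)(f,g)=D(fg)$. Choose a positive density on $E^*$ of the local form $\omega=|dx_1\cdots dx_n|\,\nu$, with $\nu$ a density on the base. Formal transposition $S_0$ fixes functions and sends a vector field $\xi$ to $-\xi-\operatorname{div}_\omega\xi$. It is an antipode of $\mathcal D$, because (1) holds on these generators and passes to products.

The modular cocycle $\theta\in\Gamma(E^*)$ is given by $\theta_a=c^b_{ab}+\operatorname{div}_\nu\rho_a$. Its class in $H^1(E)$ is the modular class [ELW].

Statements about tensor products of $\mathcal D[[\hbar]]$ are understood modulo every power of $\hbar$.

**Theorem A.** *For every Lie algebroid $E$, with $\nabla$ and $\omega$ as above, the following hold.*

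**(a)** *The product $\star$ is given by a twist $F$ of $\mathcal D[[\hbar]]$. In every local frame,*
$$F=\exp(-\partial^a\otimes x_a)\,\exp(\partial^a\otimes\hat x_a+\hbar B\otimes1)\,\exp(-\hbar B\otimes1),\tag{5}$$
*where $\hat x_a=\hbar\nabla_a+x_c\,\psi^c_a(\hbar\partial)$.*

**(b)** *We have*
$$\boxed{V_F=e^{-\hbar B}\,j(\hbar\partial)^{-1}.}\tag{6}$$
*Consequently $\mathcal D[[\hbar]]_F$ is a Hopf algebroid with antipode*
$$S_F(h)=j(\hbar\partial)\,e^{\hbar B}\,S_0(h)\,e^{-\hbar B}\,j(\hbar\partial)^{-1}.$$

**(c)** *The square $S_F^2$ is conjugation by the $\star$-automorphism that fixes $\mathcal O$ and sends $X\in\Gamma(E)$ to $X-\hbar\theta(X)$.*

**(d)** *The bialgebroid $\mathcal D[[\hbar]]_F$ admits an involutive antipode if and only if the modular class lies in the image of $\rho^*:H^1_{\mathrm{dR}}(M)\to H^1(E)$.*

The factors in (5) are operators on $(\mathcal P\otimes\mathcal P)[[\hbar]]$. Part of the assertion is that their product is a formal series of bidifferential operators. When $M$ is a point, the proof works over any field of characteristic zero, with $\mathcal D$ the Weyl algebra.

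**Theorem B.**

**(a)** *Let $H$ have an antipode $S$. Assume $H$ is projective over $A$ both for left multiplication by $s(A)$ and for left multiplication by $t(A)$. For any twist $F$, the element $V_F$ is invertible if and only if*
$$V_F\triangleright A=A\qquad\text{and}\qquad S^{-1}(V_F)\triangleright A=A.$$

**(b)** *Over any field there are a nine-dimensional Hopf algebroid with involutive antipode and a twist $F$ of it such that $H_F$ has no antipode. In particular, $V_F$ is not invertible.*

When $A$ is the ground field, the conditions in (a) hold automatically. This explains why the problem does not arise for Hopf algebras.

## 3. Abstract twists

Write $V=V_F$. We use three well-defined maps on tensor products over $A$:
$$m_S(h\otimes k)=S(h)k,\qquad \pi(h\otimes k)=t(\epsilon k)h,\qquad \Phi(h\otimes k\otimes l)=\Delta(Sh)(k\otimes l).$$
The map $\pi$ is left $H$-linear. Applying it to the first identity of (1) gives
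$$S(g_{(1)})g_{(2)}=t(\epsilon(Sg)).\tag{7}$$
The same identity of (1) gives
$$\Phi(g_{(1)}h\otimes g_{(2)}k\otimes l)=\Delta(Sh)(k\otimes S(g)l).\tag{8}$$
Applying $\Phi$ to (2) therefore yields
$$\Delta(SF^1)(F^2\otimes V)=\Delta(V)F.\tag{9}$$

We also use the co-opposite bialgebroid, in which $s,t$ are exchanged and $\Delta$ is flipped. It has antipode $S^{-1}$ and twist $F^2\otimes F^1$. The corresponding element $V$ is $S^{-1}(F^2)F^1=S^{-1}(V)$.

**Proposition 1.** *If $V$ is invertible, then $S_F$ is an antipode of $H_F$.*

*Proof.* Apply $m_S$ to $F(t_F(a)\otimes1)=F(1\otimes s_F(a))$. This gives $S(t_F(a))V=Vs_F(a)$, that is, $S_Ft_F=s_F$.

Write $\Delta_F(h)=h'\otimes h''$, so that $F^1h'\otimes F^2h''=\Delta(h)F$. Put $\zeta=\Delta_F(S_Fh')(h''\otimes1)$. By (8) and (9),
$$\begin{aligned}
\Delta(V)F^\sharp\zeta&=\Delta(Sh')\Delta(V)F(h''\otimes1)\\
&=\Phi(F^1h'\otimes F^2h''\otimes V)\\
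&=\Delta(SF^1)(F^2\otimes S(h)V)=\Delta(V)F^\sharp(1\otimes S_Fh).
\end{aligned}$$
Both $\Delta(V)$ and $F^\sharp$ are invertible, so $\zeta=1\otimes S_Fh$. This is the first identity of (1).

In the co-opposite bialgebroid the twisted map is $h\mapsto S^{-1}(VhV^{-1})=S_F^{-1}(h)$. The same argument there gives the second identity. ∎

### Proof of Theorem B(a)

If $V$ is invertible, so is $S^{-1}(V)$, and both act bijectively on $A$.

For the converse we show that $V\triangleright A=A$ implies $1\in VH$. The co-opposite statement then gives a right inverse of $S^{-1}(V)$, hence a left inverse of $V$.

An antipode makes the Galois map
$$H\otimes_{A^{\rm op}}H\to H\otimes_AH,\qquad h\otimes k\mapsto\Delta(h)(1\otimes k),$$
bijective [BS, §4]. Its domain is balanced by $ht(a)\otimes k=h\otimes t(a)k$. Write $h_+\otimes h_-$ for the preimage of $h\otimes1$. By [Sch, Proposition 3.7],
$$h_+h_-=s(\epsilon h),\qquad (s(a)h)_+\otimes(s(a)h)_-=s(a)h_+\otimes h_-,$$
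$$\Delta(h_+)\otimes h_-=h_{(1)}\otimes h_{(2)+}\otimes h_{(2)-}.$$

By projectivity, choose a dual basis: $h=\sum_it(f_i(h))k_i$ with $f_i(t(a)h)=f_i(h)a$, the sum being finite for each $h$. Put $\lambda_i(h)=h_+t(f_i(h_-))$. The three identities above give
$$\sum_i\lambda_i(h)k_i=s(\epsilon h),\quad \lambda_i(s(a)h)=s(a)\lambda_i(h),\quad \Delta\lambda_i(h)=h_{(1)}\otimes\lambda_i(h_{(2)}).\tag{10}$$
By the second of these, the map
$$\Psi:(H\otimes_AH)\otimes_AH\to H\otimes_AH,\qquad \Psi(\zeta\otimes l)=\sum_i\Delta\big(t(\epsilon\lambda_i(l))\big)\,\zeta\,(1\otimes k_i)$$
is well defined. By the other two and counitality,
$$\Psi(h\otimes\Delta k)=h\otimes\sum_i\lambda_i(k)k_i=h\otimes s(\epsilon k).$$

Since $F^\sharp$ is onto, there is $\bar F\in H\otimes H$ with $F\bar F=1\otimes1$. Multiplying (2) on the right by $1\otimes\bar F$ gives
$$\Delta(F^1)F(1\otimes\bar F^1)\otimes F^2\bar F^2=F^1\otimes\Delta(F^2).$$
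Apply $\Psi$. The right side becomes $F^1\otimes s(\epsilon F^2)=1\otimes1$. The left side becomes a finite sum $\sum_r\Delta(g_r)F(1\otimes l_r)$. Applying $m_S$ and (7), we obtain
$$1=\sum_rS(F^1)\,t(\epsilon(Sg_r))\,F^2\,l_r.\tag{11}$$

Next, multiply (9) on the right by $1\otimes s(a)$ and apply $\pi$:
$$S(F^1)\,t(V\triangleright a)\,F^2=Vt_F(a).$$
By hypothesis $\epsilon(Sg_r)=V\triangleright a_r$ for some $a_r\in A$. So (11) reads $1=V\sum_rt_F(a_r)l_r$. ∎

### Proof of Theorem B(b)

For a finite-dimensional algebra $A$ over a field $\mathbf k$, the algebra $H=\operatorname{End}_{\mathbf k}A$ is a bialgebroid [Lu]. Source and target are left and right multiplication, and $\epsilon(h)=h(1)$. The map
$$\iota_A:H\otimes_AH\to\operatorname{Hom}(A\otimes A,A),\qquad \iota_A(h\otimes k)(a,b)=h(a)k(b),$$
is bijective, and $\iota_A(\Delta h)(a,b)=h(ab)$.

Let $\star$ be any associative product on the same space with the same unit, and put $F=\iota_A^{-1}(\star)$. Under the threefold analogue of $\iota_A$, condition (2) is associativity. Counitality is the condition on the unit. Also $\iota_AF^\sharp=\iota_{A_\star}$, so $F$ is a twist. The maps $s_F,t_F$ are left and right $\star$-multiplication.

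Take $A=\mathbf k^3$. Then $H=M_3(\mathbf k)$ and $\Delta(e_{ij})=e_{ij}\otimes e_{ij}$. Transposition is an involutive antipode, since
$$\Delta(e_{ji})(e_{ij}\otimes1)=e_{jj}\otimes e_{ji}=1\otimes e_{ji},$$
and symmetrically for the second identity of (1).

Choose $\star$ so that $A_\star\cong\mathbf k[u,v]/(u,v)^2$. An antipode of $H_F$ would map the left ideal $Ht_F(u)+Ht_F(v)$ bijectively onto the right ideal $s_F(u)H+s_F(v)H$. The first consists of the operators vanishing on $\langle u,v\rangle$, and has dimension $3$. The second consists of the operators with image in $\langle u,v\rangle$, and has dimension $6$. So no antipode exists. By Proposition 1, $V_F$ is not invertible. ∎

## 4. Proof of Theorem A

In this section we multiply the anchor, bracket and connection by $\hbar$ and keep the same notation. Thus $B,z,\theta,J(p)$ now stand for $\hbar B,\hbar z,\hbar\theta,J(\hbar p)$, and similarly for $j$ and $\psi$. We work in a local frame. A multidifferential operator on $E^*$ is determined by its values on $\mathcal P$.

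For $\chi\in\mathcal O[\hbar][[p]]$, direct computation gives
$$[B,\chi(\partial)]=(z\chi)(\partial),\qquad [N,\chi(\partial)]=-(\mathcal E\chi)(\partial),\qquad e^BNe^{-B}=N+B.\tag{12}$$
The last identity holds because $B$ lowers degree by one.

Polarizing (3) gives $Q(Nf)=e_aQ(\partial^af)-Q(\nabla_a\partial^af)$, that is,
$$N=(\hat x_a-\nabla_a)\partial^a.\tag{13}$$

Let $G=Q(e^{p^ax_a})\in U_\hbar[[p]]$. Let functions and the $e_a$ act on $U_\hbar[[p]]$ by left multiplication, and put
$$h_a=e_a-\Gamma^c_{ab}p^b\delta_c,\qquad Z=p^ah_a.$$
Then $[Z,\chi]=z\chi$, and (13) says that $\mathcal EG=ZG$. Since $Z$ raises the degree in $p$ by one, $G=e^Z1$.

### Three identities

The first lemma is an algebraic form of the classical description of the differential of the exponential map by Jacobi fields.

**Lemma 2.** $\hat x_a=\nabla_a+x_c\psi^c_a(\partial)$.

*Proof.* For an $E$-valued series $X$ put $X^v=X^a\delta_a$ and $X^h=X^ah_a$. From the definitions,
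$$[h_a,\delta_b]=\Gamma^c_{ab}\delta_c,\qquad [h_a,h_b]=c^c_{ab}h_c-(R(e_a,e_b)p)^v.$$
Since $\nabla$ is torsion-free, it follows that
$$[Z,\delta_b]=p^a\Gamma^c_{ab}\delta_c-h_b,\qquad [Z,h_b]=p^a\Gamma^c_{ab}h_c+(\mathcal Re_b)^v.$$
Hence
$$[\mathcal E-Z,X^v]=((\Lambda-1)X)^v+X^h,\qquad [\mathcal E-Z,X^h]=(\Lambda X)^h-(\mathcal RX)^v.$$

Put $\eta(X)=(KX)^v-(JX)^h$. The relations $K=(\Lambda+1)J$ and $\Lambda K=-\mathcal RJ$ give
$$[\mathcal E-Z,\eta(X)]=\eta((\Lambda-1)X).$$
Since $(\mathcal E-Z)G=0$, the series $g_a=\eta(e_a)G$ satisfy
$$(\mathcal E+1)g_a=Zg_a-p^b\Gamma^c_{ba}g_c.$$
The operators on the right raise the degree in $p$. By induction on the degree, all $g_a$ vanish.

Thus $\eta(X)G=0$ for every $X$. Taking $X=J^{-1}e_a$ gives $h_aG=\psi^c_a\delta_cG$. For $r\in\mathcal O$ we obtain
$$e_a\,rG=(\rho_ar)G+r(\Gamma^c_{ab}p^b+\psi^c_a)\delta_cG.$$
Applying $Q^{-1}$ proves the formula on $re^{p^bx_b}$, and hence on $\mathcal P$. ∎

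**Lemma 3.** $\partial^a\hat x_a=j(\partial)\,(N+n+B)\,j(\partial)^{-1}$.

*Proof.* By Lemma 2 and (13), $x_c\psi^c_a(\partial)\partial^a=N$. Therefore
$$\partial^a\hat x_a=B+N+(\operatorname{tr}\psi)(\partial).$$
As matrices, $\Lambda J=(\mathcal E-z)J-[\Gamma_p,J]$, where $(\Gamma_p)^c_b=p^a\Gamma^c_{ab}$. Since $\operatorname{tr}([\Gamma_p,J]J^{-1})=0$, the formula for the derivative of a determinant gives
$$\operatorname{tr}\psi=n+(\mathcal E-z)\log j.$$
By (12), $j(\partial)(N+B)j(\partial)^{-1}=N+B+((\mathcal E-z)\log j)(\partial)$. The claim follows. ∎

**Lemma 4.** *Put $P^a=e^B\partial^ae^{-B}=(e^zp^a)(\partial)$. Then $Nf=(P^af)\star x_a$ for all $f\in\mathcal P[\hbar]$.*

*Proof.* The two expressions for $P^a$ agree by (12). The operator $Z$ commutes with right multiplication by $e_a$, and $e^Zp^ae^{-Z}=e^zp^a$. Hence
$$\mathcal EG=e^Z(Z1)=e^Z(p^ae_a)=(e^zp^a)\,G\,e_a.$$
Multiply on the left by $r\in\mathcal O$ and apply $Q^{-1}$. This is the claim for $f=re^{p^bx_b}$. ∎

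### Part (a)

Put
$$\Theta(f\otimes g)=(e^Bf)\star g,\qquad Y=\partial^a\otimes\hat x_a+B\otimes1,\qquad Y_0=\partial^a\otimes x_a.$$
Apply Lemma 4 to $e^Bf$ and use (12). This gives
$$e^BNf=(e^B\partial^af)\star x_a+e^BBf.$$
By associativity, $\Theta\circ(N\otimes1)=\Theta\circ Y$.

Let $\mu$ be the commutative product. The operator $Y$ lowers the degree of the first factor by exactly one, and $\Theta=\mu$ when that factor has degree zero. So for $f$ of degree $m$,
$$\Theta(f\otimes g)=\tfrac1{m!}\,\mu Y^m(f\otimes g).$$
Taylor's formula gives $\mu e^{-Y_0}(f\otimes g)=f|_{x=0}\,g$. Therefore $\Theta=\mu e^{-Y_0}e^Y$, and
$$f\star g=\mu\, e^{-Y_0}e^Y(e^{-B}f\otimes g).$$
This is (5).

It remains to see that this operator is bidifferential at each order. By Lemma 2, $Y_1=Y-Y_0$ is divisible by $\hbar$. Its coefficients are tensors of differential operators with fibrewise polynomial coefficients. On such tensors $\operatorname{ad}Y_0$ is locally nilpotent, since it is a derivation whose square kills the generators.

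Put $Y_1(\tau)=e^{-\tau\operatorname{ad}Y_0}Y_1$. Solving the differential equation for $e^{-\tau Y_0}e^{\tau Y}$ gives
$$e^{-Y_0}e^Y=\sum_{m\ge0}\ \int_{1\ge\tau_1\ge\dots\ge\tau_m\ge0}Y_1(\tau_1)\cdots Y_1(\tau_m)\,d\tau.$$
At each order in $\hbar$ this is a finite sum of integrals of polynomials in the $\tau_i$. It is thus a bidifferential operator, of order bounded independently of the chart.

The local operators agree on overlaps, because they all represent $\star$. They define $F\equiv1\otimes1\pmod\hbar$. Associativity and unitality of $\star$ give (2) and counitality. Finally, $F^\sharp$ is the identity modulo $\hbar$, and modulo $\hbar^m$ its target is free over $\mathbb R[\hbar]/(\hbar^m)$. Hence $F^\sharp$ is bijective. ∎

### Part (b)

Put $V=V_F$ and $W=S_0(V)=S_0(F^2)F^1$. Since $s_F(f)=(F^1f)F^2$, we have
$$W(f)=S_0(s_F(f))(1).$$
It follows that $W$ is the identity on $\mathcal O$, and that $W(f\star x_a)=S_0(\hat x_a)W(f)$. Lemma 4 now gives
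$$WN=S_0(\hat x_a)\,W\,P^a,\qquad W|_{\mathcal O}=\mathrm{id}.\tag{14}$$
Each $P^a$ strictly lowers degree, so (14) determines $W$ uniquely by induction on the degree.

We have $S_0(N)=-(N+n)$. Since $z^mp^a$ is homogeneous of degree $m+1$,
$$S_0(P^a)=-(e^{-z}p^a)(\partial)=-e^{-B}\partial^ae^B.$$
So the first equation in (14) is equivalent to
$$(N+n)V=e^{-B}\partial^ae^B\,V\,\hat x_a.\tag{15}$$

The operator $V_0=e^{-B}j(\partial)^{-1}$ satisfies (15). Indeed, by Lemma 3 and (12),
$$e^{-B}\partial^ae^BV_0\hat x_a=e^{-B}j(\partial)^{-1}\partial^a\hat x_a=e^{-B}(N+n+B)j(\partial)^{-1}=(N+n)V_0.$$

For the initial condition, note that $B=\nabla_a\partial^a+\Gamma^b_{ba}\partial^a$. Hence
$$S_0(B)=(\nabla_a+\operatorname{div}_\nu\rho_a+\Gamma^b_{ab})\partial^a=B+\theta_a\partial^a.\tag{16}$$
Thus $S_0(V_0)=j(-\partial)^{-1}e^{-B-\theta_a\partial^a}$ is the identity on $\mathcal O$.

By uniqueness, $V=V_0$. This operator is invertible, so Proposition 1 applies. ∎

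### Part (c)

We follow Karabegov's treatment of modular automorphisms [K]. Put $\sigma=V^{-1}W$. Then $S_F^2(h)=\sigma h\sigma^{-1}$.

Since $j=1+O(p^2)$, on polynomials of degree at most one we have $V=1-B$ and $W=1-B-\theta_a\partial^a$. So $\sigma$ fixes $\mathcal O$ and $\sigma X=X-\theta(X)$.

Apply (7) in the twisted algebroid to $g=s_F(f)$. It shows that $S_F(s_F(f))$ lies in the image of $t_F$. Hence $\sigma s_F(f)\sigma^{-1}=s_F(f')$ for some $f'$. Evaluating at $1$ gives $f'=\sigma f$. Thus $\sigma$ is a $\star$-automorphism. It is determined by its values on $\mathcal O$ and $\Gamma(E)$, which generate $(\mathcal P[\hbar],\star)$. ∎

### Part (d)

We return to the unscaled notation.

Suppose the modular class lies in the image of $\rho^*$. Coboundaries have the form $\rho^*d\varphi$, so $\theta=\rho^*\alpha$ for some closed $1$-form $\alpha$ on $M$. Locally write $\alpha=d\varphi$. The densities $e^{-\varphi}\omega$ differ on overlaps by locally constant factors, so their transpositions glue to a global antipode of $\mathcal D$. Their modular cocycle is zero. The computations in (b) and (c) are local, so they apply to this antipode. Its twist is therefore involutive.

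Conversely, let $S'$ be any involutive antipode of $\mathcal D[[\hbar]]_F$. Its reduction $S_0'$ modulo $\hbar$ is an anti-automorphism of $\mathcal D$ fixing functions. For a vector field $\xi$, the operator
$$\alpha(\xi)=S_0(\xi)-S_0'(\xi)$$
commutes with all functions, so it is a function. Applying $S_0$ and $S_0'$ to $f\xi$ and to commutators shows that $\alpha$ is a closed $1$-form on $E^*$.

Since $S'$ is involutive, it exchanges $s_F(x_a)$ and $t_F(x_a)$. Their difference is $\hbar\xi_a+O(\hbar^2)$, where
$$\xi_a=\{x_a,\cdot\}=\rho_a+c^c_{ab}x_c\partial^b.$$
Hence $S_0'(\xi_a)=-\xi_a$. Since $\operatorname{div}_\omega\xi_a=\theta_a$, this means $\alpha(\xi_a)=-\theta_a$. On the zero section $\xi_a=\rho_a$, so $\theta=-\rho^*(\alpha|_M)$. ∎

## 5. Consequences

**Corollary 5 (the conjecture of [MS]).** *Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field of characteristic zero, and put $\mathcal C^a_b=c^a_{bc}\partial^c$. For the twist $F=\mathcal F_l$ of [MS],*
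$$V_F=\det\frac{\mathcal C}{e^{\mathcal C}-1},$$
*and $V_F^{-1}S_0(\cdot)V_F$ is the antipode of the Heisenberg double.*

*Proof.* Take $M$ to be a point and $\nabla_XY=\frac12[X,Y]$. Then $Q$ is symmetrization, and
$$z=0,\qquad B=\tfrac12\operatorname{tr}\mathcal C,\qquad \mathcal R=-\tfrac14\operatorname{ad}_p^2.$$
Here $\hbar$ only records the grading $\deg\partial=1$, $\deg x=-1$, so we may omit it. The operator $B$ commutes with all $\partial^a$, so (5) reduces to $\mathcal F_l$.

On endomorphisms, $\nabla_z$ is the commutator with $\frac12\operatorname{ad}_p$, which kills power series in $\operatorname{ad}_p$. The recursion for (4) therefore gives
$$J=\frac{\sinh(\operatorname{ad}_p/2)}{\operatorname{ad}_p/2}.$$
Since $\mathcal C=-\operatorname{ad}_\partial$, formula (6) becomes
$$V_F=\det\Big(e^{-\mathcal C/2}\frac{\mathcal C/2}{\sinh(\mathcal C/2)}\Big)=\det\frac{\mathcal C}{e^{\mathcal C}-1}.$$

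By [MS, §§5–6], the antipode of the double is determined by $\partial^a\mapsto-\partial^a$ and $\hat y_a\mapsto\hat x_a$, where $\hat y_a=t_F(x_a)$. The map $S_F$ has the first property because $V_F$ commutes with $\partial^a$. It has the second because $S_Ft_F=s_F$. ∎

For unimodular algebroids, (6) also gives an explicit ordering in which the antipode is undeformed.

**Corollary 6.** *Suppose $\theta=0$. Put*
$$\tilde\jmath=e^{-z/2}j,\qquad T=\tilde\jmath(\hbar\partial)^{-1/2}e^{-\hbar B/2},\qquad f\star'g=T(T^{-1}f\star T^{-1}g).$$
*The twist $F'$ of $\star'$ has $V_{F'}=1$. Hence $S_{F'}=S_0$, and $\int(f\star'g)\,\omega=\int fg\,\omega$ for compactly supported $f$.*

*Proof.* By (6) and (12),
$$V_F=e^{-\hbar B/2}\,\tilde\jmath(\hbar\partial)^{-1}e^{-\hbar B/2}.$$
By the proof of (c), $\sigma=1$, so $S_0(V_F)=V_F$. By (16), $S_0(B)=B$. Therefore $S_0$ fixes $\tilde\jmath(\hbar\partial)$. It follows that $V_F=S_0(T)T$ and $T(1)=S_0(T)(1)=1$.

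Now $F'=\Delta(T)F(T^{-1}\otimes T^{-1})$, and (7) gives
$$V_{F'}=S_0(T)^{-1}V_FT^{-1}=1.$$
Integration by parts gives $\int(f\star'g)\,\omega=\int f\,V_{F'}(g)\,\omega$. ∎

For a unimodular Lie algebra, $QT^{-1}$ is the Duflo map. For cotangent bundles, the construction parallels the geodesic Weyl quantization with Van Vleck factor in [DLS]. General existence results for star products with traces go back to [FS].

## References

- [BS] G. Böhm, K. Szlachányi, *Hopf algebroids with bijective antipodes: axioms, integrals and duals*, J. Algebra 274 (2004); arXiv:math/0302325.
- [DLS] J. Dereziński, A. Latosiński, D. Siemssen, *Pseudodifferential Weyl calculus on (pseudo-)Riemannian manifolds*, arXiv:1806.01572.
- [ELW] S. Evens, J.-H. Lu, A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. 50 (1999).
- [FS] G. Felder, B. Shoikhet, *Deformation quantization with traces*, Lett. Math. Phys. 53 (2000).
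- [HM] X. Han, S. Majid, *Bisections and cocycles on Hopf algebroids*, arXiv:2305.12465.
- [K] A. Karabegov, *On the inverse mapping of the formal symplectic groupoid of a deformation quantization*, arXiv:math/0403488.
- [KR] U. Krähmer, A. Rovi, *A Lie–Rinehart algebra with no antipode*, Comm. Algebra 43 (2015).
- [LSX] C. Laurent-Gengoux, M. Stiénon, P. Xu, *Poincaré–Birkhoff–Witt isomorphisms and Kapranov dg-manifolds*, Adv. Math. 387 (2021).
- [Lu] J.-H. Lu, *Hopf algebroids and quantum groupoids*, Internat. J. Math. 7 (1996).
- [MS] S. Meljanac, Z. Škoda, *Hopf algebroid twists for deformation quantization of linear Poisson structures*, SIGMA 14 (2018), 026; arXiv:1605.01376.
- [NW] N. Neumaier, S. Waldmann, *Deformation quantization of Poisson structures associated to Lie algebroids*, SIGMA 5 (2009), 074; arXiv:0708.0516.
- [NWX] V. Nistor, A. Weinstein, P. Xu, *Pseudodifferential operators on differential groupoids*, Pacific J. Math. 189 (1999).
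- [Sch] P. Schauenburg, *Duals and doubles of quantum groupoids*, Contemp. Math. 267 (2000).
- [Š] Z. Škoda, *Drinfeld–Xu bialgebroid 2-cocycles twist the antipode*, preprint. Cited from memory; no proof above depends on it.
- [X] P. Xu, *Quantum groupoids*, Comm. Math. Phys. 216 (2001); arXiv:math/9905192.
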